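\documentclass[12pt]{article}

\usepackage{amssymb,amsmath,mathrsfs}
\usepackage{theorem}

\newcommand{\parti}{(\omega)^{\le\omega}}
\newcommand{\parto}{(\omega)^\omega}
\newcommand{\open}[1]{({#1})^{\omega}}
\newcommand{\nseg}[2]{({#1})^{#2*}}
\newcommand{\ceq}{\sqsubseteq}
\newcommand{\kap}{\sqcap}
\newcommand{\seg}{\preccurlyeq}
\newcommand{\subs}{\subseteq}
\newcommand{\res}{\mathord{\upharpoonright}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\nF}{\mathscr{F}}
\newcommand{\nU}{\mathscr{U}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\MMs}{\mathbb{M}^{\flat}}
\newcommand{\MMU}{\mathbb{M}^{\flat}_{\nU}}
\newcommand{\UUs}{\mathbb{U}^{\flat}}
\newcommand{\bfV}{\mathbf{V}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\Min}{\operatorname{Min}}
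\newcommand{\FU}{\operatorname{FU}}
\newcommand{\ZFC}{\textsf{ZFC}}
\newcommand{\CH}{\textsf{CH}}
\newcommand{\GCH}{\textsf{GCH}}
\newcommand{\MA}{\textsf{MA}}
\newcommand{\OCA}{\textsf{OCA}}
\newcommand{\PFA}{\textsf{PFA}}
\newcommand{\PID}{\textsf{PID}}

\theorembodyfont{\rmfamily}
\newtheorem{thm}{{\sc Theorem}}[subsection]
\newtheorem{prop}[thm]{{\sc Proposition}}
\newtheorem{lm}[thm]{{\sc Lemma}}
\newtheorem{fct}[thm]{{\sc Fact}}
\newtheorem{cor}[thm]{{\sc Corollary}}

\newcommand{\proof}{\noindent{\sc Proof:}\hspace*{3mm}}
\def\eop{{\unskip\nobreak\hfil\penalty50\hskip8mm\hbox{}\nobreak\hfil
  {$\boldsymbol{\dashv}$}\parfillskip=0mm \par\smallskip}}

\begin{document}

\begin{center}
{\Large\bf RAMSEYAN ULTRAFILTERS\\[.5ex] AND FORCING AXIOMS}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\smallskip

\begin{abstract}\noindent
Ramseyan ultrafilters are the counterpart of Ramsey ultrafilters for
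partitions of $\omega$. We show that the Open Coloring Axiom implies
that there are none. The obstruction already occurs for colorings of
segments with three blocks, and three is optimal. The existence of
Ramseyan ultrafilters is independent of $\MA+\fc=\aleph_2$, whereas
under $\CH$ every Ramsey ultrafilter is induced by one. We also show
that dual Mathias forcing restricted to a partition-ultrafilter has the
homogeneity property if and only if the ultrafilter is a game-filter.
Contrary to an earlier claim, being Ramseyan suffices neither for this
property nor for pure decision, and it is consistent with $\CH$ that no
partition-ultrafilter yields either of them.
\end{abstract}
{\renewcommand{\thefootnote}{}
\footnotetext{{\it 2020 Mathematics Subject Classification:}
{\bf 03E05 03E35} 05D10 03E40 03E50 03E57}}

\setcounter{section}{-1}
\section{Introduction}

In the Dual Ramsey Theorem of Carlson and Simpson \cite{CS}, partitions
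of $\omega$ take the place of subsets of $\omega$. Filters of
partitions which contain witnesses for this theorem go back to Matet
\cite{Matet}. Halbeisen \cite{Hal} introduced Ramseyan ultrafilters as
the dual form of Ramsey ultrafilters (for variants see \cite{HL}). He
proved that each of them induces a Ramsey ultrafilter over $\omega$,
and that the continuum hypothesis $\CH$ yields $2^\fc$ pairwise
non-equivalent ones. He also stated that dual Mathias forcing
restricted to a Ramseyan ultrafilter has pure decision and the
homogeneity property, which he had shown before for game-filters
\cite{Sym}. Three problems are left open in \cite{Hal}: whether Martin's
Axiom $\MA$ gives a Ramseyan ultrafilter, whether a Ramsey ultrafilter
gives rise to a Ramseyan one, and whether $\CH$ gives a game-filter.

The subject has since become part of the theory of topological Ramsey
spaces. Semiselective coideals and their Mathias forcings are treated
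in \cite{DMN} and, for partitions, in \cite{CD}. Recently, Unger and
Yung \cite{UY} obtained Ramsey ultrafilters from $\CH$ for all
$\sigma$-closed Ramsey quasi-orders; in the space of partitions these
are Ramseyan. It is known that $\MA$ has a limited effect on
partitions: by Carlson there is always a tower of partitions of length
$\omega_1$ (see \cite[Proposition\,4.3]{Matet}), and by Brendle
\cite{Brendle} the dual distributivity number can be smaller than $\fc$
under $\MA$. However, as far as we know, Ramseyan ultrafilters have
been excluded only in models without Ramsey ultrafilters.

We settle the three problems. Our main result,
Theorem~\ref{thm:OCA}, is that the Open Coloring Axiom, and hence the
Proper Forcing Axiom $\PFA$, implies that there are no Ramseyan
ultrafilters. So there may be $2^\fc$ Ramsey ultrafilters but no
Ramseyan one, and in Halbeisen's existence theorem $\CH$ cannot be
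replaced by $\MA$. In fact, the existence is independent of
$\MA+\fc=\aleph_2$ (Theorem~\ref{thm:MA}). Under $\CH$ the existence
theorem can be strengthened: every Ramsey ultrafilter is induced by a
Ramseyan one (Theorem~\ref{thm:CH}).

The ultrafilters of the last result are counterexamples to the two
theorems on dual Mathias forcing in \cite{Hal}; the forcing even
collapses $\omega_1$ (Theorem~\ref{thm:fail}). The exact condition for
the homogeneity property is given in Theorem~\ref{thm:game}: the
ultrafilter has to be a game-filter. Finally, the existence of
game-filters is independent of $\ZFC+\CH$ (Corollary~\ref{cor:final}).

\section{Partition-filters}

\subsection{Notations and definitions}

Our notation is mainly that of \cite{Hal}. The set of all partitions of
$\omega$ is $\parti$, and $\parto$ consists of those with infinitely
many blocks. A {\bf segment} is a partition $s$ of a natural number
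$\dom(s)$, and $|s|$ is the number of its blocks. The blocks of a
partition or segment $X$ are listed as $X(0),X(1),\ldots$ in the order
of their least elements, $\Min(X)$ is the set of these least elements,
and $X[i]$ is the block which contains $i$. The segment induced by $X$
on $n$ is $X\res n$, and $s\seg X$ means $s=X\res\dom(s)$. With the
basic sets $\{X:s\seg X\}$, the space $\parti$ is compact and
metrizable.

A set is {\bf $X$-measurable} if it is a union of blocks of $X$. We
write $X\ceq Y$, and call $X$ a {\bf coarsening} of $Y$, if every block
of $X$ is $Y$-measurable. We write $X\ceq^*Y$ if all but finitely many
blocks of $X$ are $Y$-measurable. The finest common coarsening of $X$
and $Y$ is $X\kap Y$; a set is measurable for it if and only if it is
measurable for both $X$ and $Y$. If $X\ceq^*Y$, then each block of $Y$
meets only finitely many blocks of $X$, and $X\kap Y$ arises from $X$
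by gluing finitely many blocks. To {\bf split off} a non-empty subset
$y$ of a block $b$ means to replace $b$ by $y$ and, if it is non-empty,
$b\setminus y$.

A {\bf partition-filter} is a non-empty set $\nF\subs\parto$ which is
closed under $\kap$ and upwards closed under $\ceq$. (Filters
containing finite partitions play no role here.) It is {\bf free} if it
is also upwards closed under $\ceq^*$. The upward closure of a
partition-filter under $\ceq^*$ is a free partition-filter. Hence the
maximal partition-filters, called {\bf partition-ultrafilters}, are
free.

Let $\nseg{\omega}{k}$ be the set of segments with $k$ blocks. For
$X\in\parto$ and $s\seg X$ put
\begin{align*}
\nseg{X}{k}&:=\{u\in\nseg{\omega}{k}:\dom(u)\in\Min(X)\text{ and }
   u\ceq X\res\dom(u)\},\\
\nseg{s,X}{k}&:=\{u\in\nseg{X}{k}:s\seg u\},\\
\open{s,X}&:=\{Y\in\parto:s\seg Y\ceq X\}.
\end{align*}
Given $k\in\omega$ and a coloring $\pi$ of the segments with finitely
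many colors, $X$ is {\bf homogeneous} for $(\pi,k)$ if $\pi$ is
constant on $\nseg{s,X}{(|s|+k)}$ for each non-empty $s\seg X$. Every
infinite partition has an infinite homogeneous coarsening
(\cite[Corollary\,2.1.4]{Hal}, a consequence of \cite{CS}). A
partition-filter $\nU$ is a {\bf Ramseyan ultrafilter} if for each
$(\pi,k)$, every member of $\nU$ has a homogeneous coarsening in $\nU$.
Such a filter is maximal, and $\{\Min(X)\setminus\{0\}:X\in\nU\}$ is a
Ramsey ultrafilter over $\omega\setminus\{0\}$, which is said to be
{\bf induced} by $\nU$ (\cite[Lemmas\,2.1.5 and 2.1.6]{Hal}).

The forcing notion $\UUs$ is $\la\parto,\ceq^*\ra$. {\bf Dual Mathias
forcing} $\MMs$ consists of the pairs $q=\la s,X\ra$ with
$s\seg X\in\parto$, ordered by inclusion of the sets
$\open{q}:=\open{s,X}$. (Usually one only asks for
$s\ceq X\res\dom(s)$, but each such pair is equivalent to one of ours.)
For a partition-ultrafilter $\nU$, the conditions with $X\in\nU$ form
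the forcing $\MMU$.

\begin{fct}\label{fct:tail}
Let $\la s,Y\ra$ be a condition and let $X\kap Y$ be infinite. Then
there is $\la t,W\ra\le\la s,Y\ra$ with $s\seg t$ and $X\kap Y\ceq W$
such that $W(j)$ is $X$-measurable for all $j\ge|t|$. Whenever a
condition $\la t,W\ra$ has the last property and $Z\in\open{t,W}$, then
$Z(j)$ is $X$-measurable for all $j\ge|t|$, and for $i<|t|$, $Z(i)$ is
$X$-measurable if and only if $W(i)$ is.
\end{fct}

\proof Obtain $W$ from $X\kap Y$ by splitting off the blocks $Y(i)$,
$i<|s|$, and take $t\seg W$ long enough. For the second part note that
$Z(i)$, for $i<|t|$, consists of $W(i)$ and some blocks $W(j)$ with
$j\ge|t|$, and that the other blocks of $Z$ consist of such $W(j)$
only. \eop

The stems $s$ of the conditions in an $\MMU$-generic filter determine
an infinite partition $Z$. By Fact~\ref{fct:tail}, $Z\ceq^*X$ for all
$X\in\nU$, and a condition $q$ is in the filter if and only if
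$Z\in\open{q}$. So we may call $Z$ itself generic.

\subsection{Coloring segments with three blocks}

Call a partition-filter $\nF$ {\bf $k$-Ramsey} if each coloring of
$\nseg{\omega}{k}$ with two colors is constant on $\nseg{X}{k}$ for
some $X\in\nF$. Such an $X$ can then be found below any given member of
$\nF$. A Ramseyan ultrafilter is $k$-Ramsey for every $k\ge1$.

For disjoint sets $a,b\subs\omega$ with $0<\min a<\min b<n$, let
$[a,b;n]$ be the segment $u\in\nseg{\omega}{3}$ with domain $n$,
$u(1)=a\cap n$ and $u(2)=b\cap n$. It belongs to $\nseg{X}{3}$ if $a$
and $b$ are $X$-measurable and $n\in\Min(X)$.

\begin{lm}\label{lm:three}
Let $\nF$ be a free $3$-Ramsey partition-filter.
\begin{enumerate}
\item[(a)] Every countable subset of $\nF$ has a $\ceq^*$-lower bound in
$\nF$.
\item[(b)] For each $S\subs\omega$ there is $W\in\nF$ such that $S$
contains all or none of the blocks $W(1),W(2),\ldots$
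\item[(c)] Each $Y\in\nF$ has a coarsening $\widehat Y\in\nF$, every
block of which contains infinitely many blocks of $Y$.
\end{enumerate}
\end{lm}

\proof (a) It is enough to consider $X_m\in\nF$ with $X_{m+1}\ceq X_m$.
Give $u$ the color $0$ if and only if $u(2)$ is
$(X_m\res\dom(u))$-measurable, where $m=\min u(1)$. Take $W\in\nF$ such
that $\nseg{W}{3}$ is monochromatic. If $m=\min W(1)$ and $b$ is a
block of $W\kap X_m$ with $\min b>m$, then $[W(1),b;n]$ has color $0$
for large $n\in\Min(W)$. So the constant color is $0$. For $1\le i<j$,
the segments $[W(i),W(j);n]$ now show that $W(j)$ is
$X_{\min W(i)}$-measurable. Hence $W\ceq^*X_m$ for all $m$.

(b) Color $u$ according to whether $u(1)\subs S$, take $W\in\nF$ with
$\nseg{W}{3}$ monochromatic, and consider $[W(j),W(j+1);n]$ for large
$n\in\Min(W)$.

(c) Give $u$ the color $2$ if $\Min(Y)\cap(u(1)\cup u(2))$ has a
greatest element and this lies in $u(2)$, and the color $1$ otherwise.
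Take $X\in\nF$ with $X\ceq Y$ and $\nseg{X}{3}$ monochromatic. Suppose
that $X(j)\cap\Min(Y)$ is finite for some $j\ge2$. Choose $l$ such that
$\min X(l)$ lies above this set, and let $n=\min X(l+1)$. Then
$[X(j),X(l);n]$ has color $2$ and $[X(1)\cup X(l),X(j);n]$ has color
$1$, a contradiction. So we get $\widehat Y$ by gluing the first three
blocks of $X$. \eop

For such a filter $\nF$ we fix a map $Y\mapsto\widehat Y$ as in (c).
Notice that if $Y\ceq^*W$, then each block of $\widehat Y$ contains
infinitely many blocks of $W$. A set $C\subs\nF$ is {\bf cofinal} if
for each $W\in\nF$ there is $Y\in C$ with $Y\ceq^*W$. By (a), a
countable union of non-cofinal sets is not cofinal.

We say that $X$ and $X'$ {\bf $k$-cross below $\ell$} if
$X[i]\cap X'[j]\cap\ell\ne\emptyset$ for all $i,j<k$, and that they
{\bf $k$-cross} if this holds for some $\ell$. In this case
$k\subs(X\kap X')(0)$.

\begin{lm}\label{lm:cross}
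Let $\nF$ be a free $3$-Ramsey partition-filter, let $C,D\subs\nF$ be
cofinal and let $k\in\omega$. Then there are $Y\in C$ and $Y'\in D$
such that $\widehat Y$ and $\widehat{Y'}$ $k$-cross.
\end{lm}

\proof Fix $i,j<k$. We find a number $m$ and cofinal sets $C'\subs C$,
$D'\subs D$ such that $m\in\widehat Y[i]\cap\widehat{Y'}[j]$ for all
$Y\in C'$ and $Y'\in D'$. Doing this successively for all pairs $i,j$
proves the lemma.

Let $S$ be the set of all $m$ for which
$\{Y\in C:m\in\widehat Y[i]\}$ is cofinal, and define $T$ likewise from
$D$ and $j$. We have to show $S\cap T\ne\emptyset$. The $Y\in C$ with
$\widehat Y[i]\not\subs S$ are covered by countably many non-cofinal
sets. So for each $W\in\nF$ there is $Y\ceq^*W$ in $C$ with
$\widehat Y[i]\subs S$, and thus $S$ contains infinitely many blocks of
$W$. The same holds for $T$. By Lemma~\ref{lm:three}(b), there is
$W\in\nF$ with $W(l)\subs S$ for all $l\ge1$, and $T$ contains one of
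these blocks. \eop

\section{On the existence of Ramseyan ultrafilters}

\subsection{The Open Coloring Axiom}

The {\bf Open Coloring Axiom} $\OCA$ says: if the edge relation of a
graph on a separable metrizable space is open, then the graph has an
uncountable clique or is a countable union of independent sets. We use
the following results of Todor\v{c}evi\'c (see \cite[Chapter\,8]{To}).
$\OCA$ follows from $\PFA$, it implies $\fb=\aleph_2$, and
$\OCA+\MA+\fc=\aleph_2$ is consistent relative to $\ZFC$.

We define a graph on $\parti\times\omega^\omega$. For $v=(X,h)$ let
$v\res k:=(X\res k,h\res k)$. Let $v=(X,h)$ and $v'=(X',h')$ be
distinct, and let $k$ be greatest with $v\res k=v'\res k$. Then $v$ and
$v'$ are {\bf adjacent} if $X$ and $X'$ $k$-cross below
$\max\{h(k),h'(k)\}$. This is decided by finite parts of $v$ and $v'$,
so adjacency is clopen in the space of pairs of distinct points. In
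particular, the closure of a clique is a clique. (The use of an
auxiliary coordinate is borrowed from Moore \cite{Moore}.)

\begin{lm}\label{lm:chrom}
If $\nF$ is a free $3$-Ramsey partition-filter, then
$\nF\times\omega^\omega$ is not a countable union of independent sets.
\end{lm}

\proof Let $\nF\times\omega^\omega=\bigcup_n I_n$. By Baire's theorem,
for each $Y\in\nF$ there are $n$ and $\tau\in\omega^{<\omega}$ such
that $\{h:(\widehat Y,h)\in I_n\}$ is dense in
$\{h:\tau\subs h\}$. On some cofinal set $C$, the triple
$(n,\tau,\widehat Y\res k)$ is constant, where $k$ is the length of
$\tau$. By Lemma~\ref{lm:cross} there are $Y,Y'\in C$ and $\ell$ such
that $\widehat Y$ and $\widehat{Y'}$ $k$-cross below $\ell$. Choose
$h,h'\supseteq\tau$ with $h(k)=\ell$ and $h'(k)=\ell+1$ such that
$(\widehat Y,h)$ and $(\widehat{Y'},h')$ are in $I_n$. These two points
are adjacent. \eop

\begin{lm}\label{lm:compact}
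If $\nF$ is a $3$-Ramsey partition-filter and $P$ is a compact clique,
then $P\cap(\nF\times\omega^\omega)$ is countable.
\end{lm}

\proof We use that $P$ is a clique in the following way.
\begin{itemize}
\item[$(*)$] Let $v=(X,h)$ and $v'=(X',h')$ be in $P$, with
$v\res(m+1)=v'\res(m+1)$. If $a$ is $X$-measurable, $a'$ is
$X'$-measurable, $m\in a\subs a'$ and $0\notin a'$, then $v=v'$.
\end{itemize}
Indeed, otherwise $X$ and $X'$ would $(m+1)$-cross, whereas
$X[m]\subs a'$ and $X'[0]\cap a'=\emptyset$.

For a set $a$ with $m=\min a<n$ put
$$\Sigma(a,n):=\{v\res(m+1):v=(X,h)\in P\text{ and $a\cap n$ is
$(X\res n)$-measurable}\}.$$
Since $P$ is compact, $\Sigma$ takes only finitely many values for each
fixed $m$. Give $u\in\nseg{\omega}{3}$ the color $0$ if and only if
$$\Sigma\big(u(1),\dom(u)\big)=\Sigma\big(u(1)\cup u(2),\dom(u)\big),$$
and take $Y\in\nF$ such that $\nseg{Y}{3}$ is monochromatic. Let
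$a_j:=Y(1)\cup\ldots\cup Y(j)$. If $N$ is large and $n=\min Y(N+1)$,
then $\Sigma(a_i,n)=\Sigma(a_j,n)$ for some $1\le i<j\le N$. So
$[a_i,a_j\setminus a_i;n]$ has color $0$, and this is the constant
color.

Now let $v=(X,h)\in P$ with $X\in\nF$. Put $b:=(X\kap Y)(1)$ and
$m:=\min b$, and let $y$ be a block of $Y$ with $\min y>m$. Either
$y\subs b$ or $y\cap b=\emptyset$, so $b$ and $b':=b\mathbin{\triangle}y$
are, in some order, the sets $b\setminus y$ and $b\cup y$. For all
large $n\in\Min(Y)$ the segment $[b\setminus y,y;n]$ has color $0$, and
therefore
$$v\res(m+1)\in\Sigma(b,n)=\Sigma(b',n).$$
By compactness there is $v'=(X',h')\in P$ such that
$v'\res(m+1)=v\res(m+1)$ and $b'$ is $X'$-measurable. One of the sets
$b,b'$ contains the other, so $v=v'$ by $(*)$. Hence
$y=b\mathbin{\triangle}b'$ is $X$-measurable.

Thus, for each $v=(X,h)\in P$ with $X\in\nF$, some block $y\ne Y(0)$ of
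$Y$ is $X$-measurable. By $(*)$ with $a=a'=y$, the point $v$ is
determined by $y$ and $v\res(\min y+1)$, and there are only countably
many such pairs. \eop

\begin{thm}\label{thm:OCA}
$\OCA$ implies that no partition-filter is $3$-Ramsey. In particular,
$\OCA$ implies that there are no Ramseyan ultrafilters.
\end{thm}

\proof Suppose that $\nF$ is $3$-Ramsey. By enlarging $\nF$ we may
assume that it is free. By $\OCA$ and Lemma~\ref{lm:chrom} there is a
clique $H\subs\nF\times\omega^\omega$ of size $\aleph_1$. Since
$\fb>\aleph_1$, there is $g\in\omega^\omega$ such that uncountably many
$(X,h)\in H$ satisfy $h(k)\le g(k)$ for all $k$. The closure of the set
of these points is a compact clique, which contradicts
Lemma~\ref{lm:compact}. \eop

\subsection{Martin's Axiom}

The number three in Theorem~\ref{thm:OCA} cannot be lowered, because
$\OCA$ is consistent with $\MA$ and we have the following.

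\begin{prop}
$\MA$ implies that there is a $2$-Ramsey partition-filter.
\end{prop}

\proof For a sequence $B=(b_i)_{i\in\omega}$ of non-empty finite subsets
of $\omega\setminus\{0\}$ with $\max b_i<\min b_{i+1}$, let $\FU(B)$ be
the set of non-empty finite unions of its terms. Under $\MA$ there is a
stable ordered-union ultrafilter (see \cite{Blass} and \cite{Eis}). It
has a base of sets $\FU(B)$, and by \cite[Theorem\,4.2]{Blass}, each
$2$-coloring of the pairs $(a,b)$ with $\max a<\min b$ is constant on
the pairs from one of these sets. Let $X_B$ be the partition whose
blocks are the $b_i$ and the rest of $\omega$. As $\FU(B')\subs\FU(B)$
implies $X_{B'}\ceq X_B$, the $X_B$ with $\FU(B)$ in the base generate
a partition-filter. The members of $\nseg{X_B}{2}$ are the segments
$\{(\min b)\setminus a,\,a\}$ with $a,b\in\FU(B)$ and $\max a<\min b$.
So this filter is $2$-Ramsey. \eop

\begin{thm}\label{thm:MA}
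If $\ZFC$ is consistent, then the existence of Ramseyan ultrafilters is
independent of $\ZFC+\MA+\fc=\aleph_2$.
\end{thm}

\proof One half follows from Theorem~\ref{thm:OCA}. For the other half
we combine the usual construction of a model of $\MA$ with the
iteration of \cite{Sha}. Over a model of $\GCH$, take a countable
support iteration of length $\omega_2$ which forces with $\MMs$ at the
stages of cofinality $\omega_1$, and at the other stages with ccc
forcings of size $\aleph_1$ given by a bookkeeping function. The
iterands are proper (for $\MMs$ see \cite[Section\,2]{Sym}) and of size
$\aleph_1$. So cardinals are preserved and the final model
$\bfV_{\omega_2}$ satisfies $\MA+\fc=\aleph_2$.

In $\bfV_{\omega_2}$, let $D_\xi$ ($\xi<\omega_1$) be open dense
subsets of $\UUs$. By the standard reflection argument there is
$\alpha<\omega_2$ of cofinality $\omega_1$ such that each
$D_\xi\cap\bfV_\alpha$ belongs to the intermediate model $\bfV_\alpha$
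and is dense in its $\UUs$. For a condition $\la s,Y\ra$ of $\MMs$ in
$\bfV_\alpha$, apply Fact~\ref{fct:tail} to some $X\ceq Y$ in
$D_\xi\cap\bfV_\alpha$. This shows that the generic partition added at
stage $\alpha$ lies in every $D_\xi$. The infinite coarsenings of any
$X\in\parto$ form a copy of $\UUs$, so $\bigcap_\xi D_\xi$ is even
dense.

Hence forcing with $\UUs$ over $\bfV_{\omega_2}$ adds no
$\omega_1$-sequences of ordinals, and thus preserves
$\MA+\fc=\aleph_2$. The generic filter is a Ramseyan ultrafilter, since
no new colorings are added and the homogeneous partitions for each old
coloring are dense below every condition. \eop

Since $\MA$ implies that there are $2^\fc$ Ramsey ultrafilters, a model
of $\OCA+\MA$ also shows that the existence of Ramsey ultrafilters does
not imply the existence of Ramseyan ones.

\section{Hausdorff sequences}

Call a sequence $(X_\alpha)_{\alpha<\omega_1}$ of infinite partitions a
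{\bf Hausdorff sequence} if for all $\alpha<\omega_1$ and $n\in\omega$,
$$\{\beta<\alpha:n\notin(X_\alpha\kap X_\beta)(0)\}\text{ is finite.}$$
This imitates Hausdorff's condition on gaps. As we shall see in
Section~\ref{sec:pure}, such a sequence has no infinite $\ceq^*$-lower
bound; that a tower of length $\omega_1$ without a lower bound exists is
the result of Carlson mentioned in the introduction.

\subsection{The continuum hypothesis}

For infinite partitions write $Y\ll X$ if $Y\ceq^*X$ and each block of
$Y$ contains infinitely many blocks of $X$. Say that $X$ {\bf links $Y$
up to $n$} if some block of $X$ meets each of $Y(0),\ldots,Y(n)$; this
implies $n\in(X\kap Y)(0)$. A sequence $(X_\alpha)_{\alpha<\delta}$ of
infinite partitions is {\bf good} if for each $\alpha<\delta$,
\begin{enumerate}
\item[(i)] $X_\alpha\ll X_\beta$ for all $\beta<\alpha$;
\item[(ii)] for each $n$, $X_\beta$ links $X_\alpha$ up to $n$ for all
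but finitely many $\beta<\alpha$.
\end{enumerate}
A good sequence of length $\omega_1$ is a Hausdorff sequence. If a good
sequence stays good when $Y$ is appended, then the same is true for
every infinite coarsening of $Y$, as each of its blocks contains a
block of $Y$.

\begin{lm}\label{lm:good}
Let $(X_\beta)_{\beta<\delta}$ be good, $\delta<\omega_1$, and let
$a\subs\omega$ be infinite with $a\subs^*\Min(X_\beta)$ for all
$\beta<\delta$. Then the sequence stays good when a suitable $Y$ with
$\Min(Y)\subs a\cup\{0\}$ is appended.
\end{lm}

\proof The case $\delta=0$ is trivial. If $\delta=\alpha+1$, take any
$Y\ceq X_\alpha$ with $Y\ll X_\alpha$ and $\Min(Y)\subs a\cup\{0\}$.
So let $\alpha_0<\alpha_1<\ldots$ be cofinal in $\delta$, and put
$W_k:=X_{\alpha_k}$.

At stage $k\ge1$ we distribute finitely many blocks of $W_k$ and of
$W_{k-1}$ among sets $Y_0,\ldots,Y_k$, which are empty at the
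beginning. Call a set {\it admissible} at stage $k$ if it is
$W_l$-measurable for all $l<k$, is disjoint from the sets distributed
at earlier stages, and its minimum is greater than $0$ and than their
minima. By (i), all but finitely many blocks of $W_k$ are admissible,
and so are all but finitely many of the blocks of $W_{k-1}$ inside an
admissible block of $W_k$.

Choose distinct admissible blocks $z_0,\ldots,z_k$ of $W_k$ with
$\min z_k\in a$, and put $z_j$ into $Y_j$. By (ii), there are only
finitely many $\beta$ with $\alpha_{k-1}<\beta\le\alpha_k$ such that no
block of $X_\beta$ meets all of $z_0,\ldots,z_k$. For each such $\beta$
take a further admissible block of $W_k$, with minimum above
$\min z_k$. It contains a block of $X_\beta$, and this contains
infinitely many blocks of $W_{k-1}$. Put one admissible block of the
latter kind into each of $Y_0,\ldots,Y_k$. Now, for every $\beta$ with
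$\alpha_{k-1}<\beta\le\alpha_k$, some block of $X_\beta$ meets all of
$Y_0,\ldots,Y_k$.

After all stages, add the remaining points to $Y_0$, and let
$Y:=\{Y_j:j\in\omega\}$. Then $Y(j)=Y_j$, and $\min Y_j\in a$ for
$j\ge1$. The block $Y_j$ is $W_l$-measurable for $l<j$, and it contains
a block of $W_k$ for all large $k$. This gives (i) for $Y$. For (ii),
fix $n\ge1$. If $\beta>\alpha_n$, then $X_\beta$ links $Y$ up to $n$ by
construction. For all but finitely many $\beta\le\alpha_n$, a block of
$X_\beta$ meets all the sets $z_0,\ldots,z_n$ of stage $n$. \eop

We need the following theorem of Mathias \cite{Mathias}: if $\cV$ is a
Ramsey ultrafilter and $\cA\subs[\omega]^\omega$ is analytic, then for
some $a\in\cV$, $[a]^\omega$ is contained in $\cA$ or disjoint from
$\cA$.

\begin{thm}\label{thm:CH}
Assume $\CH$. Every Ramsey ultrafilter $\cV$ over
$\omega\setminus\{0\}$ is induced by a Ramseyan ultrafilter which
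contains a Hausdorff sequence.
\end{thm}

\proof List all triples $(\pi,k,Z)$, where $\pi$ is a finite coloring
of the segments, $k\in\omega$ and $Z\in\parto$, as
$(\pi_\delta,k_\delta,Z_\delta)$ for $\delta<\omega_1$, each of them
cofinally often. We construct a good sequence
$(X_\delta)_{\delta<\omega_1}$ with
$\Min(X_\delta)\setminus\{0\}\in\cV$.

At stage $\delta$, let $\cY$ be the set of all $Y\in\parto$ which keep
the sequence good, are homogeneous for $(\pi_\delta,k_\delta)$, and
satisfy $Y\ceq Z_\delta$ in case $X_\beta\ceq^*Z_\delta$ for some
$\beta<\delta$. The set $\cY$ is Borel, so
$$\cA:=\{a\in[\omega]^\omega:a\subs\Min(Y)\text{ for some }Y\in\cY\}$$
is analytic. As $\cV$ is a $P$-point, there is $a_0\in\cV$ with
$a_0\subs^*\Min(X_\beta)$ for all $\beta<\delta$. Every infinite
$a\subs a_0$ has a subset in $\cA$: take $Y$ as in Lemma~\ref{lm:good},
replace it by $Y\kap Z_\delta$ in the case just mentioned, and pass to
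an infinite homogeneous coarsening. By Mathias' theorem, $\cA$ meets
$\cV$, and we can choose $X_\delta\in\cY$ as required.

Let $\nU:=\{Z:X_\delta\ceq^*Z\text{ for some }\delta\}$. By
construction, $\nU$ is a Ramseyan ultrafilter. The ultrafilter induced
by $\nU$ is contained in $\cV$, and so is equal to $\cV$. \eop

Under $\CH$ there are $2^\fc$ Ramsey ultrafilters, and the equivalence
classes of partition-filters considered in \cite{Hal} have size at most
$\fc$. Thus Theorem~\ref{thm:CH} contains the existence theorem
\cite[Theorem\,2.2.1]{Hal}.

\subsection{The $P$-ideal dichotomy}

Let $\cI$ be an ideal of countable subsets of a set $S$ which contains
the finite sets. It is a {\bf $P$-ideal} if for any $A_k\in\cI$
($k\in\omega$) there is $A\in\cI$ with $A_k\subs^*A$ for all $k$. The
dichotomy $\PID_\kappa$ says that for every $P$-ideal on a set $S$ of
size at most $\kappa$, either some uncountable subset of $S$ has all
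its countable subsets in $\cI$, or $S$ is a countable union of sets
which have no infinite subset in $\cI$. Abraham and Todor\v{c}evi\'c
\cite{AT} proved that $\CH+\PID_{\aleph_1}$ is consistent relative to
$\ZFC$. The next proof is modelled on their proof that the dichotomy
makes all $(\omega_1,\omega_1^*)$-gaps Hausdorff.

\begin{thm}\label{thm:PID}
$\PID_\fc$ implies that every free $3$-Ramsey partition-filter $\nF$
contains a Hausdorff sequence.
\end{thm}

\proof Say that $W\in\nF$ is a {\it witness} for a countable set
$A\subs\nF$ if for each $k$, the partitions $\widehat Y$ and $W$
$k$-cross for all but finitely many $Y\in A$. Let $\cI$ be the family
of countable sets which have a witness. If $W$ is a witness for $A$ and
$W'\in\nF$, $W'\ceq^*W$, then $\widehat{W'}$ is a witness for $A$ too,
since each of its blocks contains a block of $W$. By
Lemma~\ref{lm:three}(a), countably many sets $A_k\in\cI$ therefore have
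a common witness $W$. So $\cI$ is an ideal. It is a $P$-ideal, because
$W$ is also a witness for
$\bigcup_k\{Y\in A_k:\widehat Y\text{ and $W$ $k$-cross}\}$, which
almost contains each $A_k$.

We claim that every cofinal $C\subs\nF$ has an infinite subset in
$\cI$. Let $D_k$ be the set of all $Y'\in\nF$ such that $\widehat{Y'}$
does not $k$-cross any $\widehat Y$ with $Y\in C$. By
Lemma~\ref{lm:cross}, no $D_k$ is cofinal, so there is
$Y'\in\nF\setminus\bigcup_kD_k$. Put $W:=\widehat{Y'}$ and choose
$Y_k\in C$ such that $\widehat{Y_k}$ and $W$ $k$-cross. A fixed member
of $\nF$ can $k$-cross $W$ for only finitely many $k$, as its meet with
$W$ is infinite. Hence $\{Y_k:k\in\omega\}$ is infinite, and $W$ is a
witness for it.

So the second alternative of the dichotomy fails, and there are
distinct $Y_\alpha\in\nF$ ($\alpha<\omega_1$) such that each set
$\{Y_\beta:\beta<\alpha\}$ has a witness $W_\alpha$. Put
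$X_\alpha:=\widehat{Y_\alpha}\kap W_\alpha\in\nF$. If
$\widehat{Y_\beta}$ and $W_\alpha$ $(n+1)$-cross, then
$n\in(X_\alpha\kap X_\beta)(0)$. Thus $(X_\alpha)_{\alpha<\omega_1}$ is
a Hausdorff sequence. \eop

\section{Restricted dual Mathias forcing}

Let $\nU$ be a partition-ultrafilter. The forcing $\MMU$ has {\bf pure
decision} if for each condition $\la s,X\ra$ and each sentence of the
forcing language, some condition $\la s,Y\ra\le\la s,X\ra$ decides the
sentence. It has the {\bf homogeneity property} if every infinite
coarsening of a generic partition is again generic over the ground
model.

\subsection{Failure of pure decision}\label{sec:pure}

Theorems 4.1 and 4.2 of \cite{Hal} assert both properties for every
Ramseyan ultrafilter $\nU$. Their proofs apply the Abstract Ellentuck
Theorem to the space $\nU$. That theorem requires a metrically closed
space (see \cite{ToR}), which $\nU$ is not. Together with
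Theorem~\ref{thm:CH}, the next result shows that both statements fail
under $\CH$.

\begin{thm}\label{thm:fail}
If the partition-ultrafilter $\nU$ contains a Hausdorff sequence
$(X_\alpha)_{\alpha<\omega_1}$, then $\MMU$ collapses $\omega_1$ and
has neither pure decision nor the homogeneity property.
\end{thm}

\proof For each $n$ define $c_n:\omega_1\to\omega$ recursively, letting
$c_n(\alpha)$ be different from $c_n(\beta)$ for the finitely many
$\beta<\alpha$ with $n\notin(X_\alpha\kap X_\beta)(0)$. The following
holds in the ground model and in all its extensions.
\begin{itemize}
\item[$(**)$] If $n\in b\subs\omega\setminus\{0\}$, then $c_n$ is
one-to-one on the set of all $\alpha$ for which $b$ is
$X_\alpha$-measurable.
\end{itemize}
Suppose that $Y$ is infinite and $Y\ceq^*X_\alpha$ for all $\alpha$.
For each $\alpha$ pick $j\ge1$ such that $Y(j)$ is
$X_\alpha$-measurable. By $(**)$, the map
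$\alpha\mapsto(j,c_{\min Y(j)}(\alpha))$ is one-to-one. So there is no
such $Y$ in the ground model, and as the generic partition is such a
$Y$, $\omega_1$ is collapsed.

For $k\ge1$ let $\Phi_k$ be the following statement about an infinite
partition $Z$; in the forcing language it refers to the generic
partition.
\begin{quote}
For all $\alpha$, if $Z(k)$ is $X_\alpha$-measurable and
$c_{\min Z(k)}(\alpha)\le\min Z(k+1)$, then $Z(k+2)$ is
$X_\alpha$-measurable.
\end{quote}

\noindent{\it Claim 1. No condition $\la s,Y\ra$ with $|s|\le k$ forces
$\Phi_k$.}

Suppose that $\la s,Y\ra$ does, and fix $\alpha$. Take blocks $w,w'$ of
$Y\kap X_\alpha$ with
$$\min Y(k-1)<\min w<\min w'\quad\text{and}\quad
c_{\min w}(\alpha)\le\min w'.$$
Let $y$ be any block of $Y$ which is disjoint from $w\cup w'$ and has
$\min y>\min w'$. Let $W$ be the partition whose blocks are
$Y(1),\ldots,Y(k-1),w,w',y$, the blocks of $Y\kap X_\alpha$ with
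minimum above $\min y$, and the rest of $\omega$. Then $W\in\nU$,
$s\seg W\ceq Y$, and $W(k)=w$, $W(k+1)=w'$, $W(k+2)=y$. The condition
$\la W\res(\min y+1),W\ra$ forces $\Phi_k$, so by Fact~\ref{fct:tail},
$y$ is $X_\alpha$-measurable. Using two disjoint pairs $\{w,w'\}$, we
see that all but finitely many blocks of $Y$ are $X_\alpha$-measurable.
Thus $Y\ceq^*X_\alpha$ for all $\alpha$, which is impossible.
\smallskip

\noindent{\it Claim 2. Every condition $\la\emptyset,Y\ra$ has an
extension which forces $\Phi_1$.}

Let $m:=\min Y(1)$, $m':=\min Y(2)$ and $t:=Y\res(m'+1)$. For
$W\in\open{t,Y}\cap\nU$, let $I(W)$ be the set of all $\alpha$ with
$c_m(\alpha)\le m'$ such that $W(1)$ and all $W(j)$, $j\ge3$, are
$X_\alpha$-measurable. By $(**)$, $|I(W)|\le m'+1$. Choose $W$ with
$|I(W)|$ as large as possible. Every $W'\in\open{t,W}\cap\nU$ satisfies
$I(W')\supseteq I(W)$, and so $I(W')=I(W)$.

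If $\la t,W\ra$ does not force $\Phi_1$, then for some $\alpha$ with
$c_m(\alpha)\le m'$, an extension $\la t',W'\ra$ forces that $Z(1)$ is
$X_\alpha$-measurable and $Z(3)$ is not. By Fact~\ref{fct:tail} we may
assume that $t\seg t'$ and that $W'(j)$ is $X_\alpha$-measurable for
all $j\ge|t'|$, and then so is $W'(1)$. Glue the blocks $W'(j)$ with
$3\le j<|t'|$ to $W'(0)$. The resulting partition
$W''\in\open{t,W}\cap\nU$ has $\alpha\in I(W'')=I(W)$. But then
$\la t,W\ra$ forces that $Z(3)$ is $X_\alpha$-measurable, a
contradiction.
\smallskip

By the two claims, no condition $\la\emptyset,Y\ra$ decides $\Phi_1$.
So pure decision fails.

Finally, let $Z$ be generic. Put $j_1:=1$, $j_2:=2$. Given
$j_k<j_{k+1}$, by $(**)$ there are only finitely many $\alpha$ such
that $Z(j_k)$ is $X_\alpha$-measurable and
$c_{\min Z(j_k)}(\alpha)\le\min Z(j_{k+1})$. Since $Z\ceq^*X_\alpha$,
we can choose $j_{k+2}>j_{k+1}$ such that $Z(j_{k+2})$ is
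$X_\alpha$-measurable for all these $\alpha$. The coarsening of $Z$
whose blocks are the $Z(j_k)$ and the rest of $\omega$ satisfies
$\Phi_k$ for all $k$. If it were generic, some condition would force
all $\Phi_k$, contrary to Claim~1. \eop

\subsection{A game characterization of the homogeneity property}

We recall the game of \cite[Section\,4]{Sym}. It starts with a
condition $\la s,X\ra$ of $\MMU$. If $\la r,Y\ra$ is the current
condition, then player~I chooses $X'\in\open{r,Y}\cap\nU$, player~II
chooses $Y'\in\open{r,X'}\cap\nU$, and the current condition becomes
$\la r',Y'\ra$, where
$$r':=Y'\res\big(\min Y'(|r|)+1\big).$$
So each round adds one block to the stem. The stems determine an
infinite partition, the {\bf outcome}, and player~I wins if the outcome
is in $\nU$. The ultrafilter $\nU$ is a {\bf game-filter} if for no
starting condition player~II has a winning strategy.

Halbeisen proved that for a game-filter $\nU$, the forcing $\MMU$ has
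pure decision and the homogeneity property
(\cite[Theorems\,4.3 and 4.4]{Sym}), and that $\UUs$ adds a game-filter
(\cite[Section\,5]{Sym}). Game-filters are Ramseyan ultrafilters
(\cite[Section\,4]{Hal}). We show that for the homogeneity property his
hypothesis is also necessary. For coideals over $\omega$, a
characterization of this kind is due to Farah
\cite[Theorem\,4.1]{Farah}.

\begin{thm}\label{thm:game}
For a partition-ultrafilter $\nU$, the forcing $\MMU$ has the
homogeneity property if and only if $\nU$ is a game-filter.
\end{thm}

\proof Assume the homogeneity property, and let $\sigma$ be a strategy
for player~II in the game starting with $\la s,X\ra$. We look for a
play according to $\sigma$ with outcome in $\nU$. For a play $p$ of
finitely many rounds according to $\sigma$, let $q_p$ be its current
condition. Let $S_p$ be a maximal set of continuations of $p$ by one
round according to $\sigma$ whose current conditions are pairwise
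incompatible. Let $T_0$ consist of the empty play and put
$T_{n+1}:=\bigcup_{p\in T_n}S_p$. The conditions $q_p$ with $p\in T_n$
are pairwise incompatible, so no member of $\nU$ lies in two of the
sets $\open{q_p}$, $p\in T_n$.
\smallskip

\noindent{\it Step 1. Every generic $Z\in\open{q_p}$ has a coarsening
in $\open{q_{p'}}$ for some $p'\in S_p$.}

Let $\la t,W\ra\le q_p$. If player~I continues $p$ with $W$, then the
answer of $\sigma$ is compatible with $q_{p'}$ for some $p'\in S_p$. So
there is $W'\in\open{q_{p'}}\cap\nU$ with $W'\ceq W$. Obtain $W''$ from
$W'$ by splitting off the blocks $W(i)$, $i<|t|$. Take $t''\seg W''$
such that $\dom(t'')$ includes the domains of $t$ and of the stem of
$q_{p'}$, and meets each block of $W''$ which is not a block of $W'$.
Then $\la t'',W''\ra\le\la t,W\ra$. For $Z\in\open{t'',W''}$, the
partition $Z\kap W'$ is infinite and agrees with $W'$ on $\dom(t'')$,
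so it belongs to $\open{q_{p'}}$. Step~1 follows by density.
\smallskip

\noindent{\it Step 2. Some condition $\la t,Y\ra$ forces that for each
$n$, the generic filter contains $q_p$ for some $p\in T_n$.}

Let $Z_0\in\open{s,X}$ be generic. By the homogeneity property we can
apply Step~1 repeatedly in the extension by $Z_0$. We get
$p_n\in T_n$ and $Z_n\in\open{q_{p_n}}$ with $p_{n+1}\in S_{p_n}$ and
$Z_{n+1}\ceq Z_n$. The limit of the $Z_n$ is an infinite coarsening of
$Z_0$ which lies in all $\open{q_{p_n}}$. It is generic, and so some
condition forces the statement.
\smallskip

\noindent{\it Step 3. For all large $n$ there is $p\in T_n$ with
$Y\in\open{q_p}$.}

Let $n\ge1$ be such that $k:=|s|+n>|t|$, and let
$r:=Y\res(\min Y(k-1)+1)$. By Step~2, each extension of $\la r,Y\ra$ is
compatible with some $q_p$, $p\in T_n$, and the stem of such a $q_p$
must be $r$. Fix $p\in T_n$, say $q_p=\la r,Y_p\ra$, and
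$W\in\nU\cap\open{r,Y}\cap\open{q_p}$. We show that each $y=Y(j)$ with
$j\ge k$ is $Y_p$-measurable. This is clear if $y$ is a block of $W$,
so let $y$ be a proper subset of the block $b$ of $W$.

Obtain $W_1$ from $W$ by splitting off $y$, and take $t_1$ with
$r\seg t_1\seg W_1$ whose domain meets $y$ and $b\setminus y$. As
$\la t_1,W_1\ra\le\la r,Y\ra$, there are $p'\in T_n$ and
$W_2\in\nU\cap\open{t_1,W_1}\cap\open{q_{p'}}$. The partition
$W_2\kap W$ arises from $W_2$ by gluing the two blocks containing $y$
and $b\setminus y$, and the first of them does not meet $\dom(r)$. So
$r\seg W_2\kap W$, and $W_2\kap W$ is a member of $\nU$ in both
$\open{q_p}$ and $\open{q_{p'}}$. Hence $p=p'$ and $W_2\ceq Y_p$. The
block of $W_2$ containing $y$ consists of $y$ and some blocks of $W$.
Since it is $Y_p$-measurable, as are the blocks of $W$, so is $y$.

For $i<k$, the block $Y(i)$ arises from $W(i)$ by removing blocks
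$Y(j)$ with $j\ge k$. Thus $Y\ceq Y_p$, which completes Step~3.
\smallskip

Since $Y\in\nU$, the play $p\in T_n$ in Step~3 is unique for each $n$.
So these plays extend each other, and they form a play according to
$\sigma$ with outcome $Y$. Hence $\sigma$ is not a winning strategy.
The converse is \cite[Theorem\,4.4]{Sym}. \eop

\begin{cor}\label{cor:final}
Assume $\OCA$ or $\PID_\fc$. Then there is no partition-ultrafilter
$\nU$ for which $\MMU$ has pure decision or the homogeneity property,
and there is no game-filter. If $\ZFC$ is consistent, then the
existence of game-filters is independent of $\ZFC+\CH$.
\end{cor}

\proof By Theorem~\ref{thm:game} and \cite[Theorem\,4.3]{Sym}, for the
first part it is enough to refute pure decision. Pure decision implies
that $\nU$ is $3$-Ramsey. Indeed, given a $2$-coloring, let
$\la\emptyset,X\ra$ decide the color of $Z\res\min Z(3)$, where $Z$ is
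the generic partition. For each $u\in\nseg{X}{3}$, gluing finitely many
blocks of $X$ gives an extension which forces $Z\res\min Z(3)=u$. So
$\nseg{X}{3}$ is monochromatic. Under $\OCA$ this contradicts
Theorem~\ref{thm:OCA}. Under $\PID_\fc$ it contradicts
Theorems~\ref{thm:PID} and~\ref{thm:fail}.

So there are no game-filters in a model of $\CH+\PID_{\aleph_1}$. On
the other hand, forcing with $\UUs$ over a model of $\CH$ preserves
$\CH$ and adds a game-filter. \eop

\section*{Appendix}

Two questions are not answered by the results above. The first is
whether Theorem~\ref{thm:MA} holds for $\fc>\aleph_2$; both models used
in its proof satisfy $\fc=\aleph_2$. The second is whether pure
decision for $\MMU$ already implies that $\nU$ is a game-filter. A
positive answer would make pure decision equivalent to the homogeneity
property, as it is for coideals over $\omega$.

\end{document}
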